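\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\divg}{div}

\newcommand{\olambda}{\overline{\lambda}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\oB}{\overline{\mathbb{B}}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\km}{\mathfrak{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

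\title[Precompactness of quasi-Einstein SMMS]{An elementary proof of precompactness for quasi-Einstein smooth metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{smooth metric measure space, quasi-Einstein metric, orbifold, removable singularity, harmonic coordinates}
\subjclass[2020]{Primary 53C21; Secondary 53C25}

\begin{abstract}
We give a short proof of Case's orbifold precompactness theorem for compact quasi-Einstein smooth metric measure spaces, in which the dimensional parameter may vary and may be infinite. The energy is used only once, to obtain a Faber--Krahn inequality which does not involve that parameter. The singular points of the limit are treated by applying the maximum principle to the Hessians of harmonic functions. This yields smooth orbifold charts directly, by the same argument in every dimension $n\geq4$. No orbifold compactness theorem and no removable singularity theorem for metrics or connections is assumed.
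\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A smooth metric measure space (SMMS) is a Riemannian manifold equipped with a smooth measure and a dimensional parameter $m$. It is quasi-Einstein when its Bakry--\'Emery Ricci tensor is a constant multiple of the metric. This condition describes Einstein metrics when $m=0$, bases of Einstein warped products when $m$ is a positive integer, and gradient Ricci solitons when $m=\infty$.

Anderson~\cite{Anderson1989}, Bando, Kasue and Nakajima~\cite{BKN1989}, and Tian~\cite{Tian1990} showed that noncollapsed Einstein manifolds of bounded diameter whose curvature is bounded in $L^{n/2}$ subconverge to Einstein orbifolds. Versions for shrinking solitons are due to Cao and Sesum~\cite{CaoSesum}, X.~Zhang~\cite{XZhang}, Weber~\cite{Weber}, Z.~Zhang~\cite{ZZhang}, and Haslhofer and M\"uller~\cite{HM}. Case~\cite{CaseEnergy} introduced an energy which interpolates between the Yamabe constant and Perelman's $\nu$-entropy. He then proved that compact quasi-Einstein SMMS with parameters $m_i\to m\in(1,\infty]$ subconverge to a quasi-Einstein orbifold, provided that their renormalized energies have a positive lower bound and their weighted Weyl curvatures are bounded in $L^{n/2}$. The purpose of this article is to give a simpler proof of that result, which is Theorem~\ref{thm:precpt} below.

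The proof in~\cite{CaseEnergy} bounds the diameter by adapting an argument of Sesum and Tian~\cite{SesumTian}. It derives an elliptic equation for the weighted Weyl curvature, and applies Moser iteration, Weber's control of Sobolev constants, and Shi-type estimates. The singular points are then handled by following the neck analysis of~\cite{Anderson1989}, the argument of Sibner~\cite{Sibner} when $n\geq5$, and the gauge-theoretic argument of Uhlenbeck~\cite{Uhlenbeck} when $n=4$. For solitons, the most direct route we know is that of Z.~Zhang~\cite{ZZhang}, who changes the metric conformally to one of bounded Ricci curvature. That route relies on Cheeger--Colding theory, pseudolocality, and Anderson's orbifold theorem~\cite{Anderson1990}, and it still ends with the classical removal of singularities.

Our proof uses none of these results. There are three points at which it saves work. First, a lower bound for the energy gives a Faber--Krahn inequality in which $m$ does not appear. One test function then gives both the diameter bound and noncollapsing. Second, in harmonic coordinates the quasi-Einstein equations form a triangular elliptic system. One regularity lemma for this system gives the derivative estimates, the $\eps$-regularity lemma, and the smoothness of the orbifold metric, so no equation for the curvature tensor is needed.

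The third point is the main one. At a singular point we neither improve the decay of the curvature nor glue coordinates along the neck. We solve one Dirichlet problem on a cover of a punctured neighborhood and show that the solution is a coordinate system. The curvature is initially known only to be $o(r^{-2})$, and $r^{-2}$ is the growth rate of the Green's function when $n=4$, which is what makes that dimension delicate. In contrast, the gradient of a bounded harmonic function is $O(r^{-1})$. This leaves room for a barrier argument, which we apply first to the gradient and then to the Hessian.

Harmonic coordinates and barriers are familiar tools for removing singularities. For isolated singularities of metrics, see~\cite{BKN1989,SmithYang}. Antonelli and Sz\'ekelyhidi~\cite{AS} have recently combined these tools with the theory of RCD spaces to remove much more general singular sets of Einstein metrics. Several of our auxiliary steps are known arguments. We credit them where they occur and include their proofs.

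The article has the following plan.

In Section~\ref{sec:review}, we recall the definitions and list the standard results which we use without proof.

In Section~\ref{sec:geometry}, we bound the volume, the diameter and the potential, independently of $m$.

In Section~\ref{sec:precpt}, we state and prove the precompactness theorem. One short computation is left to the appendix.

\section{A Brief Review of the Setting}
\label{sec:review}

Throughout, $n\geq4$, and compact SMMS are connected and have no boundary. Integrals are taken with respect to the Riemannian measure. We write $g_0$ for the Euclidean metric and $\bB\subset\bR^n$ for the open unit ball, and we set $\bB^\ast=\bB\setminus\{0\}$ and $\oB^\ast=\oB\setminus\{0\}$.

\subsection{Quasi-Einstein Scales}

We only need SMMS of the form $(M^n,g,1^m\dvol)$, that is, Riemannian manifolds with their usual measure and a parameter $m\in(1,\infty]$. Set
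\[ a=\frac{1}{m+n-2}\in\left[0,\tfrac13\right), \qquad K=\frac{n(n-1)}{m-1} . \]
When $m=\infty$, expressions in $m$ or $a$ are understood as limits.

\begin{defn}
\label{defn:scale}
The function $u=e^{af}$ is a \emph{quasi-Einstein scale} for the SMMS $(M^n,g,1^m\dvol)$ with \emph{characteristic constant one} if
\begin{equation}
\label{eqn:qe}
\Ric+\nabla^2f+a\,df\otimes df=g
\end{equation}
and, when $m<\infty$, there is a constant $\lambda$ such that
\begin{equation}
\label{eqn:qe_lambda}
a\left(\Delta f-|\nabla f|^2\right)=\lambda e^{-2af}-1 .
\end{equation}
When $m=\infty$, the datum is $f$ itself, and $u^{-m-n}=e^{-(1+2a)f}$ means $e^{-f}$.
\end{defn}

These are the three defining equations of~\cite[Section~2.2]{CaseEnergy} with $v=1$ and $\mu=1$. The first and third of them are the tracefree part and the trace of~\eqref{eqn:qe}, and the difference of the second and third is~\eqref{eqn:qe_lambda}.

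Let $M$ be compact. If $m<\infty$, evaluating~\eqref{eqn:qe_lambda} at a minimum of $f$ shows that $\lambda>0$, so $\lambda=e^{2af_0}$ for a constant $f_0$. If $m=\infty$, Hamilton's identity for solitons says that $\Delta f-|\nabla f|^2+2f$ is a constant, which we call $2f_0$. In both cases we put
\[ h=f-f_0, \qquad \psi(t)=\frac{1-e^{-2at}}{a} , \]
so that $\psi(t)=2t$ when $a=0$. Then
\begin{equation}
\label{eqn:system}
\Ric+\nabla^2h+a\,dh\otimes dh=\mu g, \qquad \Delta h=|\nabla h|^2-\mu\psi(h)
\end{equation}
holds with $\mu=1$. The rescaled pair $(s^{-2}g,h)$ solves~\eqref{eqn:system} with $\mu=s^2$. Taking the trace when $\mu=1$ gives
\begin{equation}
\label{eqn:scalar}
R+(1+a)|\nabla h|^2=n+\psi(h) .
\end{equation}
We will use the inequalities $\psi(t)\leq2t$ and $a\psi(t)\leq1$.

\subsection{The Energy and the Weighted Weyl Curvature}

The quadratic form of the weighted conformal Laplacian of $(M^n,g,1^m\dvol)$ is
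\[ Q(w)=\int_M\left(4(1+a)|\nabla w|^2+Rw^2\right) . \]
In terms of $Q$, the definitions of~\cite[Section~3.2]{CaseEnergy} read as follows.

\begin{defn}
The \emph{$m$-energy} of a compact SMMS $(M^n,g,1^m\dvol)$ is
\[ \mE=\begin{cases}
\inf\ \tau^{-\frac{n}{m+n}}\left(\tau Q(w)+m\right)\|w\|_q^{-2} & \text{if } m<\infty, \\[3pt]
\inf\left(\tau Q(w)-2\int_M w^2\log w^2-n\log\tau-2n\right) & \text{if } m=\infty .
\end{cases} \]
Here $q=\frac{2(m+n)}{m+n-2}$, and the infima are over all $\tau>0$ and all $w\in W^{1,2}(M)$ with $\|w\|_2=1$. If $Q$ is positive definite, the \emph{renormalized $m$-energy} is
\[ \olambda=\begin{cases}
(2\pi e)^{-n/2}\left(\frac{\mE}{m+n}\right)^{(m+n)/2} & \text{if } m<\infty, \\[3pt]
(2\pi)^{-n/2}e^{\mE/2} & \text{if } m=\infty .
\end{cases} \]
Otherwise $\olambda=0$.
\end{defn}

\begin{defn}
The \emph{weighted Weyl curvature} of $(M^n,g,1^m\dvol)$ with characteristic constant one is
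\[ A=\Rm-a\left(\Ric-\frac{R+m}{2(m+n-1)}g\right)\wedge g, \]
where $\wedge$ is the Kulkarni--Nomizu product.
\end{defn}

Inserting the orthogonal decomposition of $\Rm$ into its Weyl, tracefree Ricci and scalar parts gives
\[ A=W+\frac{m}{m+n-2}\cdot\frac{\Ric_0\wedge g}{n-2}+\frac{m(m-1)}{(m+n-1)(m+n-2)}\cdot\frac{R+K}{2n(n-1)}\,g\wedge g . \]
Hence, if $m\geq1+\delta>1$,
\begin{equation}
\label{eqn:A}
|R+K|\leq C(n,\delta)|A|, \qquad |\Rm|\leq C(n,\delta)\left(|A|+1\right) .
\end{equation}

\subsection{Results Used Without Proof}
\label{sec:standard}

We use textbook Riemannian geometry, including Gromov's precompactness criterion~\cite{Petersen}. We also use the maximum principle and the Schauder and $L^p$ theories for linear elliptic equations~\cite[Chapters~3, 6 and~9]{GT}. Beyond these we need two standard facts, both of which concern pointwise bounds.

The first combines the injectivity radius estimate of Cheeger, Gromov and Taylor~\cite{CGT} with the harmonic coordinates of Jost and Karcher~\cite{JK}.

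\begin{thm}
\label{thm:harmonic_radius}
Given $n$ and $\kappa,\eps>0$, there is a $c\in(0,1)$ with the following property. Let $B(x,s)$ be a ball in a complete Riemannian $n$-manifold such that $|\Rm|\leq s^{-2}$ on $B(x,s)$ and $\Vol B(x,s)\geq\kappa s^n$. Then there is a harmonic chart $\bB\to B(x,s)$, centered at $x$, in which $\tilde g=(cs)^{-2}g$ satisfies $|\tilde g-g_0|+|\partial\tilde g|\leq\eps$.
\end{thm}

The second is the local form of the Cheeger--Gromov theorem, which is the Arzel\`a--Ascoli theorem for charts (see~\cite[Chapter~11]{Petersen}).

\begin{thm}
\label{thm:cheeger_gromov}
Let $X_i\to X$ be a pointed Gromov--Hausdorff convergent sequence of proper length spaces, and let $\Omega\subset X$ be open. Suppose that each $x\in\Omega$ is a limit of centers of charts $\bB\to X_i$ in which $X_i$ is Riemannian, with the metric $g_i$ and its inverse bounded in every $C^k$ independently of $i$. Then $\Omega$ is locally isometric to a smooth Riemannian manifold $(\Omega,g)$, and a subsequence converges smoothly on $\Omega$. That is, there are open sets $\Omega_i$ exhausting $\Omega$ and embeddings $\varphi_i\colon\Omega_i\to X_i$, compatible with the Gromov--Hausdorff convergence, such that $\varphi_i^\ast g_i\to g$ in $C^\infty_{\mathrm{loc}}(\Omega)$.
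\end{thm}

\section{From the Energy to the Geometry of a SMMS}
\label{sec:geometry}

\subsection{A Faber--Krahn Inequality}

The following lemma is our only use of the energy. Neither it nor the proposition after it requires the quasi-Einstein condition.

\begin{lem}
\label{lem:faber_krahn}
Let $(M^n,g,1^m\dvol)$ be a compact SMMS with $\olambda>0$. If $w\in W^{1,2}(M)$ vanishes outside a set of volume $V>0$, then
\[ Q(w)\geq2\pi ne\,\olambda^{2/n}\,V^{-2/n}\|w\|_2^2 . \]
\end{lem}

\begin{proof}
Normalize $\|w\|_2=1$ and take $\tau=n/Q(w)$ in the definition of $\mE$. If $m<\infty$, H\"older's inequality gives $\|w\|_q^{-2}\leq V^{2/(m+n)}$. If $m=\infty$, Jensen's inequality gives $-\int w^2\log w^2\leq\log V$. In both cases we obtain $\olambda\leq(2\pi e\tau)^{-n/2}V$, which is the claim.
\end{proof}

It follows that every ball carries a definite amount of either volume or scalar curvature. The argument is a variant of Perelman's proof of noncollapsing~\cite{Perelman} (see also~\cite{Carron}). The use of such an alternative to bound the diameter is due to Topping~\cite{Topping} (see also~\cite{QZhang}).

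\begin{prop}
\label{prop:alternative}
Let $(M^n,g,1^m\dvol)$ be a compact SMMS with $\olambda\geq C_1>0$. There is a $\kappa_0(n,C_1)>0$ such that, for all $x\in M$ and $r>0$,
\begin{equation}
\label{eqn:alternative}
r^{-n}\Vol B(x,r)+\int_{B(x,r)}|R|^{n/2}\geq\kappa_0 .
\end{equation}
\end{prop}

\begin{proof}
Put $V(s)=\Vol B(x,s)$. The function $\theta(s)=s^{-n}V(s)$ extends continuously to $[0,r]$, with $\theta(0)=\Vol_{g_0}\bB$. If its minimum is attained at $0$, we are done. Otherwise it is attained at some $s\in(0,r]$, and then $V(s/2)\geq2^{-n}V(s)$. Thus $w=(1-d(x,\cdot)/s)_+$ satisfies
\[ \|w\|_2^2\geq2^{-n-2}V(s), \qquad Q(w)\leq6s^{-2}V(s)+\|R\|_{L^{n/2}(B(x,r))}V(s)^{1-2/n} . \]
Since $\theta(s)\leq\theta(r)$, Lemma~\ref{lem:faber_krahn} yields
\[ 2^{-n-1}\pi ne\,C_1^{2/n}\leq6\,\theta(r)^{2/n}+\|R\|_{L^{n/2}(B(x,r))} . \qedhere \]
\end{proof}

\subsection{Uniform Global Estimates}

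\begin{defn}
Given $\delta,C_1,C_2>0$, let $\mM=\mM(n,\delta,C_1,C_2)$ be the class of compact SMMS $(M^n,g,1^m\dvol)$ with characteristic constant one and a quasi-Einstein scale $u$ such that
\[ 1+\delta\leq m\leq\infty, \qquad \int_Mu^{-m-n}=1, \qquad \olambda\geq C_1, \qquad \int_M|A|^{n/2}\leq C_2 . \]
A constant is \emph{uniform} if it depends only on $n,\delta,C_1,C_2$.
\end{defn}

The letter $C$ denotes a uniform constant whose value may vary. We need the following lower bound from~\cite{CaseSMMS}, which we prove in the appendix.

\begin{lem}
\label{lem:scalar}
If a compact SMMS $(M^n,g,1^m\dvol)$ with $m>1$ and characteristic constant one admits a quasi-Einstein scale, then $R\geq-K$.
\end{lem}

\begin{prop}
\label{prop:global}
There are uniform constants $C,\kappa>0$ such that every element of $\mM$ satisfies
\begin{gather}
\label{eqn:global1} \Vol(M)+\int_M|\Rm|^{n/2}+\diam(M)\leq C, \\
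\label{eqn:global2} |h|+|\nabla h|+|f_0|\leq C, \\
\label{eqn:noncollapsed} \Vol B(x,r)\geq\kappa r^n \quad\text{for all $x\in M$ and $0<r\leq1$.}
\end{gather}
\end{prop}

\begin{proof}
We bound the volume as in~\cite[Section~6.1]{CaseEnergy}. Integrating the second equation of~\eqref{eqn:system} gives $a\int|\nabla h|^2=\int a\psi(h)\leq\Vol(M)$. Integrating the trace of the first then gives $\int R\geq(n-1)\Vol(M)$. By~\eqref{eqn:A},
\[ (n-1)\Vol(M)\leq\int_M(R+K)\leq C\|A\|_{n/2}\Vol(M)^{1-2/n} . \]
This bounds $\Vol(M)$, and then~\eqref{eqn:A} bounds $\int|\Rm|^{n/2}$.

There are at least $\frac12\diam(M)$ disjoint unit balls centered along a longest minimizing geodesic. Summing~\eqref{eqn:alternative} over them gives
\[ \frac{\kappa_0}{2}\diam(M)\leq\Vol(M)+\int_M|R|^{n/2}\leq C . \]

By~\eqref{eqn:scalar} and Lemma~\ref{lem:scalar}, $|\nabla h|^2\leq n+K+2h$. Hence $h\geq-\frac12(n+K)$, and $\sqrt{n+K+1+2h}$ is $1$-Lipschitz. At a minimum of $h$, \eqref{eqn:system} gives $\psi(h)\leq0$, so $\min h\leq0$. The diameter bound therefore bounds $|h|$ and $|\nabla h|$.

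Now~\eqref{eqn:scalar} gives $|R|\leq C$. So~\eqref{eqn:alternative} implies $(r^{-n}+C)\Vol B(x,r)\geq\kappa_0$, which proves~\eqref{eqn:noncollapsed}. Finally, the normalization of $u$ says that $e^{(1+2a)f_0}=\int e^{-(1+2a)h}$. This bounds $|f_0|$, because $\kappa\leq\Vol(M)\leq C$.
\end{proof}

We also need a case of the comparison theorems of Wei and Wylie~\cite{WeiWylie}. Given $x\in M$, let $J(t,\xi)\,dt\,d\xi$ be the volume element in polar coordinates at $x$, extended by zero beyond the cut locus.

\begin{lem}
\label{lem:comparison}
There is a uniform constant $\Lambda$ such that the following hold on every element of $\mM$, for every $x\in M$ and $r=d(x,\cdot)$:
\begin{enumerate}
\item $\Delta(r^2/2)\leq n+\Lambda r$ in the sense of distributions;
\item $e^{-\Lambda t}t^{1-n}J(t,\xi)$ and $e^{-\Lambda t}t^{-n}\Vol B(x,t)$ are nonincreasing in $t$.
\end{enumerate}
In particular, $\Vol B(x,t)\leq Ct^n$ for all $t>0$.
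\end{lem}

\begin{proof}
Along a unit speed minimizing geodesic $\gamma$ from $x$, \eqref{eqn:system} gives $-\Ric(\gamma',\gamma')\leq h''+a(h')^2$. Before the cut point, the second variation formula and an integration by parts give
\begin{align*}
\Delta r-\frac{n-1}{r} & \leq-\frac{1}{r^2}\int_0^rt^2\Ric(\gamma',\gamma')\,dt \\
& \leq h'(r)+\frac{1}{r^2}\int_0^r\left(at^2(h')^2-2th'\right)dt\leq\Lambda ,
\end{align*}
where the last step uses Proposition~\ref{prop:global}. As usual, the cut locus contributes a nonpositive measure to $\Delta r$, so (1) holds. Since $\partial_t\log J=\Delta r$, we get the first assertion of (2), and the second follows by integration.
\end{proof}

\section{The Precompactness Theorem}
\label{sec:precpt}

We can now state the main result of~\cite{CaseEnergy}.

\begin{thm}[{\cite[Theorem~6.2]{CaseEnergy}}]
\label{thm:precpt}
Fix $n\geq4$ and $C_1,C_2>0$. For each $i$, let $(M_i^n,g_i,1^{m_i}\dvol)$ be a compact SMMS with characteristic constant one and a quasi-Einstein scale $u_i=e^{f_i/(m_i+n-2)}$. Assume that
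\begin{enumerate}
\item $1<m_i\leq\infty$ and $m_i\to m\in(1,\infty]$,
\item $\int_{M_i}u_i^{-m_i-n}=1$,
\item $\olambda(g_i,1^{m_i}\dvol)\geq C_1$, and
\item $\int_{M_i}|A_i|^{n/2}\leq C_2$.
\end{enumerate}
Then a subsequence converges in the Cheeger--Gromov sense to a compact orbifold $(X^n,g,1^m\dvol)$ which has finitely many singular points, characteristic constant one, and a quasi-Einstein scale $u=e^{f/(m+n-2)}$.
\end{thm}

The conclusion has the following meaning.

\begin{defn}
\label{defn:convergence}
The sequence \emph{converges in the Cheeger--Gromov sense} to such an orbifold if $m_i\to m$ and there is a finite set $\mS\subset X$ such that
\begin{enumerate}
\item $(M_i,g_i)\to(X,g)$ in the Gromov--Hausdorff sense;
\item each compact subset of $X\setminus\mS$ admits embeddings $\varphi_i$ into $M_i$ with $\varphi_i^\ast g_i\to g$ and $\varphi_i^\ast f_i\to f$ in $C^\infty$;
\item each $p\in\mS$ has a neighborhood $\bB/\Gamma$, with $\Gamma\subset\mathrm{O}(n)$ finite and acting freely on $\bB^\ast$, such that the lifts of $g$ and $f$ extend to a smooth metric and a smooth function on $\bB$ satisfying Definition~\ref{defn:scale}.
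\end{enumerate}
\end{defn}

Two comments may help in reading the proof.

1) The first hypothesis gives a $\delta>0$ with $m_i\geq1+\delta$ for all $i$, so the sequence lies in one class $\mM$. From here on, $m$ enters only through the coefficient $a$ in~\eqref{eqn:system}. That system depends smoothly on $a$, so the case $m=\infty$ needs no separate treatment.

2) Dimension four also needs no separate treatment. Our barriers are powers $r^{-\beta}$ with $0<\beta<2$, and these are strictly superharmonic on $\bR^n\setminus\{0\}$ for every $n\geq4$.

\subsection{Local Regularity}

The next lemma is the bootstrap of DeTurck and Kazdan~\cite{DK} for the system~\eqref{eqn:system}. We allow a puncture, so that it applies both on the manifolds $M_i$ and at the singular points of their limit.

\begin{lem}
\label{lem:regularity}
There is an $\eps_n\in(0,\frac12)$ with the following property. Let $g,h$ be continuous on $\bB$ and smooth on $\bB^\ast$. Suppose that on $\bB^\ast$ they solve~\eqref{eqn:system} with $a,\mu\in[0,1]$, that the coordinates $y^k$ are harmonic there, and that
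\[ |g-g_0|\leq\eps_n, \qquad |\partial g|\leq L|y|^{-1/4}, \qquad |h|+|\partial h|\leq L . \]
Then $g$ and $h$ are smooth on $\bB$, and their $C^k$ norms on $\frac12\bB$ are bounded in terms of $n$, $k$ and $L$.
\end{lem}

\begin{proof}
Put $\mL=g^{kl}\partial_k\partial_l$. In harmonic coordinates, \eqref{eqn:system} becomes
\begin{equation}
\label{eqn:triangular}
\mL h=|\nabla h|^2-\mu\psi(h), \qquad \mL g_{ij}=2\partial_i\partial_jh-2\mu g_{ij}+F_{ij},
\end{equation}
where $F_{ij}$ is quadratic in $(\partial g,\partial h)$, with coefficients depending smoothly on $g$. The coefficients of $\mL$ are bounded in $C^{0,3/4}$. Since $n\geq4$, we can choose $\eps_n$ so that $\mL|y|^{-1}\leq0$.

Suppose that $v$ is continuous on $\bB$ and smooth on $\bB^\ast$, and that $\mL v\in L^{3n/2}_{\mathrm{loc}}(\bB)$. We claim that $v\in W^{2,3n/2}_{\mathrm{loc}}(\bB)$. On a smaller ball centered at $0$, let $v'\in W^{2,3n/2}$ solve $\mL v'=\mL v$ with the boundary values of $v$ \cite[Theorem~9.15]{GT}. Since $v-v'$ is bounded, the maximum principle on annuli gives $|v-v'|\leq\eps|y|^{-1}$ for every $\eps>0$. Thus $v=v'$, which proves the claim.

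The claim applies to $h$, because $\mL h$ is bounded. It then applies to $g_{ij}$, because $F_{ij}=O(|y|^{-1/2})$ lies in $L^{3n/2}$. Hence $g,h\in C^{1,1/3}_{\mathrm{loc}}$. If $g,h\in C^{k,1/3}_{\mathrm{loc}}$ with $k\geq1$, Schauder theory for the first equation of~\eqref{eqn:triangular} gives $h\in C^{k+1,1/3}_{\mathrm{loc}}$, and then the second gives $g\in C^{k+1,1/3}_{\mathrm{loc}}$. The interior estimates at each step give the stated bounds.
\end{proof}

\begin{prop}
\label{prop:charts}
There is a uniform $c>0$ such that the following holds on every element of $\mM$. Suppose that $s\leq1$ and $|\Rm|\leq s^{-2}$ on $B(x,s)$. Then there is a chart $\frac12\bB\to B(x,s)$, centered at $x$, in which $\tilde g=(cs)^{-2}g$ is within $\eps_n$ of $g_0$, and $\tilde g$ and $h$ are uniformly bounded in each $C^k$. Moreover,
\begin{equation}
\label{eqn:derivatives}
|\nabla\Rm|\leq Cs^{-3} \quad\text{and}\quad |\nabla\Ric|\leq Cs^{-2} \qquad\text{on } B(x,cs/8) .
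\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:global}, we may apply Theorem~\ref{thm:harmonic_radius} and then Lemma~\ref{lem:regularity} with $\mu=(cs)^2$. This proves everything except the bound for $\nabla\Ric$.

The function $v=h-h(x)$ satisfies $|v|\leq Cs$ in the chart, and it solves the linear equation
\[ \Delta_{\tilde g}v-\lp dh,dv\rp_{\tilde g}=-(cs)^2\psi(h) . \]
The Schauder estimates give $\|v\|_{C^3(\frac14\bB)}\leq Cs$. Thus $|\nabla^kh|_g\leq Cs^{1-k}$ on $B(x,cs/8)$ for $k=1,2,3$. Differentiating the first equation of~\eqref{eqn:system} now bounds $\nabla\Ric$.
\end{proof}

The estimate for $\nabla\Ric$ is better by a factor of $s$ than the scale-invariant one. We will use this gain in Section~\ref{sec:harmonic}. The estimate for $\nabla\Rm$ gives $\eps$-regularity by the usual point selection argument (cf.\ \cite{ChoiSchoen}).

\begin{cor}
\label{cor:eps}
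For each $\eta\in(0,1]$ there is an $\eps(\eta)>0$ such that, on every element of $\mM$ and for all $r\leq1$,
\[ \int_{B(x,r)}|\Rm|^{n/2}<\eps(\eta) \quad\Longrightarrow\quad \sup_{B(x,r/2)}|\Rm|\leq4\eta r^{-2} . \]
\end{cor}

\begin{proof}
Let $z$ maximize $(r-d(x,\cdot))^2|\Rm|$ on $\overline{B}(x,r)$. If the conclusion fails, the maximum exceeds $\eta$. Define $s$ by $4s^2|\Rm|(z)=\eta$. Then $s<\frac12(r-d(x,z))$, so $B(z,s)\subset B(x,r)$ and $|\Rm|\leq4|\Rm|(z)\leq s^{-2}$ on $B(z,s)$. By~\eqref{eqn:derivatives}, there is a uniform $c'\in(0,1)$ such that $|\Rm|\geq\eta/(8s^2)$ on $B(z,c'\eta s)$. By~\eqref{eqn:noncollapsed}, the integral is therefore at least $\eps(\eta):=\kappa(c'\eta)^n(\eta/8)^{n/2}$.
\end{proof}

\subsection{Convergence Away From a Finite Set}

From now on we fix a sequence as in Theorem~\ref{thm:precpt}, and we pass to subsequences without comment.

\begin{prop}
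\label{prop:limit}
The manifolds $(M_i,g_i)$ converge in the Gromov--Hausdorff sense to a compact length space $X$. Outside a finite set $\mS$, the pairs $(g_i,h_i)$ converge smoothly to a solution $(g,h)$ of~\eqref{eqn:system} with $\mu=1$ and $|h|+|\nabla h|\leq C$. All balls in $X$ of radius $t\leq1$ have volume between $\kappa t^n$ and $Ct^n$. Moreover, for $p\in\mS$ and $r=d(p,\cdot)$:
\begin{enumerate}
\item $\Delta(r^2/2)\leq n+\Lambda r$ in the sense of distributions on $X\setminus\mS$;
\item $\theta=\lim_{t\to0}t^{-n}\Vol B(p,t)$ exists;
\item each $x\neq p$ near $p$ has a chart as in Proposition~\ref{prop:charts}, with $s=r(x)/4$;
\item $|\Rm|=o(r^{-2})$ and $|\nabla\Ric|=O(r^{-2})$ as $r\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
By~\eqref{eqn:global1}, \eqref{eqn:noncollapsed} and Gromov's criterion, the $M_i$ converge to a compact length space $X$. Realize this convergence inside one compact metric space. The measures $|\Rm_{g_i}|^{n/2}\dvol_{g_i}$ converge weakly to a finite measure $\km$ on $X$, and the set
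\[ \mS=\left\{p\in X\colon\km(\{p\})\geq\eps(1)\right\} \]
is finite. Every other point is the center of a closed ball of $\km$-measure less than $\eps(1)$. Corollary~\ref{cor:eps}, Proposition~\ref{prop:charts} and Theorem~\ref{thm:cheeger_gromov} therefore give smooth convergence of the $g_i$ on $X\setminus\mS$. The $h_i$ converge smoothly by the Arzel\`a--Ascoli theorem.

Give $X$ the Riemannian measure of $X\setminus\mS$. Balls of radius $t$ in $M_i$ have volume at most $Ct^n$, so no volume concentrates at $\mS$, and the Riemannian measures converge weakly. Hence~\eqref{eqn:noncollapsed} and the statements of Lemma~\ref{lem:comparison} about volumes of balls and about $\Delta(r^2/2)$ pass to the limit. This gives the volume bounds, (1) and (2).

Finally, $\km\left(B(p,t)\setminus\{p\}\right)\to0$ as $t\to0$. Fix $\eta\in(0,1]$. If $x\neq p$ is close enough to $p$ and $x_i\to x$, then Corollary~\ref{cor:eps} applies to $B(x_i,r(x)/2)$ for all large $i$. Thus $|\Rm|\leq\eta s^{-2}$ on $B(x_i,s)$, where $s=r(x)/4$. Applying Proposition~\ref{prop:charts} and letting $i\to\infty$ gives (3) and (4).
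\end{proof}

\subsection{Punctured Neighborhoods of the Singular Points}

Fix $p\in\mS$ and let $s_j\to0$. By the volume bounds, a subsequence of $(X,s_j^{-1}d,p)$ converges to a pointed proper length space $(Y,o)$, which we call a \emph{tangent cone}. By Proposition~\ref{prop:limit}(3), (4) and Theorem~\ref{thm:cheeger_gromov}, we may assume that the convergence is smooth on $Y\setminus\{o\}$, and this manifold is flat.

The next lemma is the elementary smooth case of the principle that volume cones are metric cones (cf.\ \cite{CheegerColding}).

\begin{lem}
\label{lem:cone}
The function $r=d(o,\cdot)$ is smooth on $Y\setminus\{o\}$. This manifold is isometric to $\left((0,\infty)\times\Sigma,\,dr^2+r^2g_\Sigma\right)$, where $\Sigma$ is a closed, possibly disconnected, manifold of constant curvature one.
\end{lem}

\begin{proof}
Put $b=r^2/2$. By Proposition~\ref{prop:limit}(1) and (2), $n-\Delta b$ is a nonnegative measure on $Y\setminus\{o\}$, and $\Vol B(o,t)=\theta t^n$ for all $t$. Since $|\nabla r|=1$ almost everywhere, every $\chi\in C_c^\infty(0,\infty)$ satisfies
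\[ \lp n-\Delta b,\chi(r)\rp=\int_Y\left(n\chi(r)+r\chi'(r)\right)=n\theta\int_0^\infty\left(t^n\chi(t)\right)'dt=0 . \]
Thus $\Delta b=n$, and so $b$ is smooth. Bochner's formula applied to $|\nabla b|^2=2b$ gives $|\nabla^2b|^2=n$. Together with $\Delta b=n$, this forces $\nabla^2b=g$. The flow of $\nabla r$ now identifies $Y\setminus\{o\}$ with the cone over the compact level set $\Sigma=\{r=1\}$. The Gauss equation shows that $\Sigma$ has curvature one.
\end{proof}

\begin{lem}
\label{lem:rho}
There is a smooth function $\rho$ on a punctured neighborhood of $p$ such that $\rho/s_j\to d(o,\cdot)$ smoothly along every sequence defining a tangent cone. In particular, as $r=d(p,\cdot)\to0$,
\begin{equation}
\label{eqn:rho}
\rho/r\to1, \qquad |\nabla\rho|\to1, \qquad \left|\nabla^2(\rho^2/2)-g\right|\to0 .
\end{equation}
\end{lem}

\begin{proof}
On the cones of Lemma~\ref{lem:cone}, we have $|\nabla^kr|<c_k$ on $\{\frac14\leq r\leq4\}$, where $c_k$ depends only on $n$ and $k$. Every sequence of scales tending to zero has a subsequence defining a tangent cone. Hence, for each $N$ and all sufficiently small $s$, there is a smooth function $\rho_s$ on $\{s/4<r<4s\}\subset X$ such that
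\[ |\rho_s-r|\leq s/N, \qquad |\nabla^k\rho_s|\leq c_ks^{1-k} \quad\text{for } 1\leq k\leq N . \]
Choose these functions with $N=N(s)\to\infty$ as $s\to0$. Let $\chi\geq0$ be smooth, supported in $[\frac13,3]$, and equal to one on $[\frac12,2]$. Summing over small $s$ of the form $2^{-l}$, set
\[ \rho=\frac{\sum_s\chi(\rho_s/s)\,\rho_s}{\sum_s\chi(\rho_s/s)} . \]
Near $p$, the denominator is at least one and at most four terms are nonzero at any point. Thus $\rho/r\to1$, and $|\nabla^k\rho|=O(r^{1-k})$ for every $k$. The Arzel\`a--Ascoli theorem gives the first assertion. Then~\eqref{eqn:rho} follows, because the corresponding identities hold on every tangent cone.
\end{proof}

For small $\rho_0$, the flow of $\nabla\rho/|\nabla\rho|^2$ identifies $U=\{0<\rho<\rho_0\}$ with the product of $(0,\rho_0)$ and a compact level set of $\rho$. The next argument goes back to Gromov and Anderson (cf.\ \cite{Anderson1989} and~\cite[Section~2.2]{ZZhang}).

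\begin{lem}
\label{lem:connected}
The set $U$ is connected.
\end{lem}

\begin{proof}
Suppose not. Every component of $U$ accumulates at $p$. So for small $s$ we have $B(p,4s)\subset U\cup\{p\}$, and there are points $x,z$ in different components with $r(x)=r(z)=s$. Every minimizing geodesic from $x$ to a point of $\overline{B}(z,s/2)$ then passes through $p$.

Choose $x_i,z_i,p_i\in M_i$ converging to $x,z,p$, and fix $\eps<s/4$. Limits of minimizing geodesics are minimizing. Hence, for large $i$, every minimizing geodesic from $x_i$ to a point of $B(z_i,s/2)$ meets $\overline{B}(p_i,\eps)$.

Let $\xi$ be the initial direction of such a geodesic, and let $t_0\geq s/2$ be the first time at which it meets $\overline{B}(p_i,\eps)$. It lies in $\overline{B}(p_i,2\eps)$ at all times $t'\in[t_0-\eps,t_0]$. While it is minimizing, it can lie in $B(z_i,s/2)$ only at times $t\in[t_0,3s]$. For such $t$ and $t'$, Lemma~\ref{lem:comparison} gives $J(t,\xi)\leq CJ(t',\xi)$. Averaging in $t'$ and integrating in $t$ and $\xi$ yields
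\[ \kappa(s/2)^n\leq\Vol B(z_i,s/2)\leq\frac{Cs}{\eps}\Vol B(p_i,2\eps)\leq Cs\eps^{n-1} . \]
This is false for small $\eps$.
\end{proof}

We now transfer this information to the punctured unit ball, on which we write $t=|x|$.

\begin{prop}
\label{prop:cover}
There are scales $s_j\to0$ and finite coverings $\pi_j\colon\oB^\ast\to\{0<\rho\leq s_j\}$ with $\rho\circ\pi_j=s_jt$ such that the metrics $\hat g_j=s_j^{-2}\pi_j^\ast g$ have the following properties.
\begin{enumerate}
\item $\hat g_j\to g_0$ in $C^\infty_{\mathrm{loc}}(\oB^\ast)$.
\item Uniformly on all of $\oB^\ast$, as $j\to\infty$,
\[ |\nabla t|\to1, \qquad t\Delta t\to n-1, \qquad t^2|\Rm|\to0, \qquad t^2|\nabla\Ric|\to0 . \]
\item $|\partial_t|\leq2$, and each sphere $\{t=t_0\}$ has intrinsic diameter at most $4t_0$.
\item If $v$ is harmonic on $\bB^\ast$ and $t_0<\frac12$, then
\[ t_0|\nabla v|\leq C\sup|v| \quad\text{and}\quad t_0|\nabla^2v|\leq C\sup|\nabla v| \qquad\text{on } \{t=t_0\}, \]
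where the suprema are over $\{t_0/2\leq t\leq2t_0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a sequence $s_j$ defining a tangent cone; we discard finitely many terms as needed. By Lemma~\ref{lem:rho}, the level set $\{\rho=s_j\}$, viewed in that cone, is a radial graph over $\Sigma$ which converges smoothly to $\Sigma$. By Lemma~\ref{lem:connected}, $\Sigma$ is connected, so it is finitely covered by the unit sphere $S^{n-1}$.

Define $\pi_j$ on $S^{n-1}$ as this covering followed by the graph map. Extend it by sending rays to flow lines of $\nabla\rho/|\nabla\rho|^2$, so that $\rho\circ\pi_j=s_jt$. After rescaling, these vector fields converge smoothly to $\partial_r$, which proves (1).

The first three limits in (2) follow from~\eqref{eqn:rho} and Proposition~\ref{prop:limit}(4) by scale invariance. For the fourth, Proposition~\ref{prop:limit}(4) gives
\[ |\nabla\Ric|_{\hat g_j}\leq s_j^3\cdot C(s_jt)^{-2}=Cs_jt^{-2} . \]

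For (3), note that $|\partial_t|=|\nabla t|^{-1}$. By~\eqref{eqn:rho}, (2) and the Gauss equation, the sphere $\{t=t_0\}$ has sectional curvatures $(1+o(1))t_0^{-2}$, uniformly in $t_0$. The Bonnet--Myers theorem bounds its diameter.

Finally, the charts of Proposition~\ref{prop:limit}(3) lift through $\pi_j$, because their domains are simply connected. The interior Schauder estimates in these charts, applied to $v$ and to $v$ minus its value at the center, give (4).
\end{proof}

\subsection{Harmonic Coordinates at a Singular Point}
\label{sec:harmonic}

In this subsection $j$ is large, and norms and derivatives are those of $\hat g_j$. The only new analytic tool we need is the following maximum principle.

\begin{lem}
\label{lem:barrier}
For all large $j$ the following holds. Let $T$ be a smooth section of a direct sum of tensor bundles over $\oB^\ast$. Suppose that $|\Delta T|\leq\frac14t^{-2}|T|$, and that $t^{3/2}|T|\to0$ as $t\to0$. Then
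\[ |T|\leq t^{-1/4}\max_{t=1}|T| . \]
\end{lem}

\begin{proof}
By Proposition~\ref{prop:cover}(2), $\Delta t^{-\beta}=-\beta(n-2-\beta+o(1))t^{-\beta-2}$ uniformly as $j\to\infty$. For $n\geq4$ and $\beta\in\{\frac14,\frac32\}$ we have $\beta(n-2-\beta)\geq\frac7{16}$. Hence, for large $j$ and every $\eps>0$, the positive function
\[ \zeta=t^{-1/4}\max_{t=1}|T|+\eps t^{-3/2} \]
satisfies $\Delta\zeta\leq-\frac13t^{-2}\zeta$.

The ratio $|T|/\zeta$ is less than one on $\{t=1\}$ and tends to zero at the origin. Suppose that its supremum $\Theta$ exceeds one. Then $\Theta\zeta-|T|$ attains the minimum value zero at an interior point, at which $T\neq0$. At that point Kato's inequality gives $\Delta|T|\geq-|\Delta T|$, and so
\[ 0\leq\Delta\left(\Theta\zeta-|T|\right)\leq\left(-\tfrac13+\tfrac14\right)t^{-2}|T|<0 . \]
This contradiction shows that $|T|\leq\zeta$. Now let $\eps\to0$.
\end{proof}

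\begin{thm}
\label{thm:coordinates}
For large $j$ there is a homeomorphism $y\colon\oB\to\oB$, with $|y(0)|<\frac12$, which restricts to a system of harmonic coordinates on $(\bB^\ast,\hat g_j)$. In these coordinates $\hat g_j$ extends continuously to $y(0)$, and
\[ |\hat g_j-g_0|\leq\eps_n, \qquad |\partial\hat g_j|\leq C|y-y(0)|^{-1/4} . \]
\end{thm}

\begin{proof}
\emph{Step 1: The Dirichlet problem.} Solve $\Delta y=0$ on $\{\eps\leq t\leq1\}$ with $y=x$ on the boundary. The maximum principle gives $|y|\leq1$. Letting $\eps\to0$ along a subsequence gives a smooth map $y=y_j\colon\oB^\ast\to\oB$ with harmonic components and with $y=x$ on $\{t=1\}$.

By Proposition~\ref{prop:cover}(1) and the Schauder estimates, the maps $y_j$ are precompact in $C^\infty_{\mathrm{loc}}(\oB^\ast)$. Any limit as $j\to\infty$ is bounded and $g_0$-harmonic on $\bB^\ast$ with boundary values $x$, so it equals $x$. Therefore
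\begin{equation}
\label{eqn:y_to_x}
y_j\to x \quad\text{in } C^\infty_{\mathrm{loc}}(\oB^\ast) .
\end{equation}

\emph{Step 2: The gradient.} Let $v$ be a component of $y$. By Proposition~\ref{prop:cover}(4), $|\nabla v|=O(t^{-1})$. Since $\Delta\nabla v=\Ric(\nabla v)$, Lemma~\ref{lem:barrier} applies to $\nabla v$. With~\eqref{eqn:y_to_x}, it gives
\begin{equation}
\label{eqn:gradient}
|\nabla v|\leq2t^{-1/4} .
\end{equation}

\emph{Step 3: The Hessian.} By~\eqref{eqn:gradient} and Proposition~\ref{prop:cover}(4), $|\nabla^2v|=O(t^{-5/4})$. Commuting derivatives in $\nabla^2\Delta v=0$ gives
\[ |\Delta\nabla^2v|\leq C(n)\left(|\Rm|\,|\nabla^2v|+|\nabla\Ric|\,|\nabla v|\right) , \]
where the contracted Bianchi identity is used to write $\divg\Rm$ in terms of $\nabla\Ric$. By Proposition~\ref{prop:cover}(2), there are positive numbers $\eta_j\to0$ with $t^2|\Rm|\leq\eta_j$ and $t^2|\nabla\Ric|\leq\eta_j^2$. Then the pair
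\[ T=\left(\eta_j\nabla v,\nabla^2v\right) \]
satisfies $|\Delta T|\leq C\eta_jt^{-2}|T|$ and $|T|=O(t^{-5/4})$. By~\eqref{eqn:y_to_x}, $\max_{t=1}|T|\to0$ as $j\to\infty$. Lemma~\ref{lem:barrier} therefore gives numbers $\sigma_j\to0$ such that
\begin{equation}
\label{eqn:hessian}
|\nabla^2v|\leq\sigma_jt^{-1/4} .
\end{equation}

\emph{Step 4: The metric coefficients.} Put $G^{kl}=\lp\nabla y^k,\nabla y^l\rp$. By~\eqref{eqn:gradient} and~\eqref{eqn:hessian}, $|\nabla G^{kl}|\leq4\sigma_jt^{-1/2}$, which is integrable along rays. On $\{t=1\}$, the matrix $G$ tends to the identity by~\eqref{eqn:y_to_x}. Integrating inward shows that $G$ tends to the identity uniformly on all of $\oB^\ast$.

In particular, $y$ is a local diffeomorphism on $\oB^\ast$ and $|\nabla y^k|\leq2$. Then~\eqref{eqn:hessian} gives the better bound $|\nabla G^{kl}|\leq t^{-1/4}$. By Proposition~\ref{prop:cover}(3), both $y$ and $G$ extend continuously to the origin, and
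\begin{equation}
\label{eqn:lipschitz}
|y-y(0)|\leq Ct .
\end{equation}
Together with~\eqref{eqn:y_to_x}, this shows that $y_j(0)\to0$.

\emph{Step 5: Injectivity.} The map $y\colon\oB\to\oB$ is the identity on the boundary, so it has degree one. Its Jacobian does not vanish on the connected set $\bB^\ast$, and hence has constant sign. Thus each point of $\bB\setminus\{y(0)\}$ has exactly one preimage. Also $y(\bB^\ast)\subset\bB$, because $y$ is open on $\bB^\ast$.

Suppose that $y(z)=y(0)$ for some $z\in\bB^\ast$. A small neighborhood of $z$ is mapped onto a neighborhood of $y(0)$. There are also points arbitrarily near $0$ whose images are near $y(0)$ but different from it. These images would have two preimages, which is impossible. Hence $y$ is a continuous bijection of $\oB$, and so a homeomorphism.

In the coordinates $y$, the metric is the inverse matrix of $G$. The stated estimates now follow from Step 4 and~\eqref{eqn:lipschitz}.
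\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:precpt}]
Let $X$, $\mS$, $g$ and $h$ be as in Proposition~\ref{prop:limit}. By~\eqref{eqn:global2}, we may assume that the constants $f_i-h_i$ converge to some $f_0$. Set $f=h+f_0$. Then conditions (1) and (2) of Definition~\ref{defn:convergence} hold. By~\eqref{eqn:system}, the pair $(g,f)$ satisfies Definition~\ref{defn:scale} on $X\setminus\mS$, with $\lambda=e^{2af_0}$.

Let $p\in\mS$ and fix one large $j$. The pair $(\hat g_j,h\circ\pi_j)$ solves~\eqref{eqn:system} on $\bB^\ast$ with $\mu=s_j^2$. In the coordinates of Theorem~\ref{thm:coordinates}, the function $h\circ\pi_j$ has bounded gradient, so it extends continuously to $y(0)$. Apply Lemma~\ref{lem:regularity} to the coordinate ball of radius $\frac12$ about $y(0)$, rescaled to unit size. It shows that $\pi_j^\ast g$ and $f\circ\pi_j$ extend smoothly across $y(0)$. The equations hold there by continuity.

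Since $\oB^\ast$ is simply connected, $\pi_j$ is the quotient by its finite group $\Gamma$ of deck transformations. These are isometries which preserve $t$ and $f\circ\pi_j$. They extend to distance preserving maps fixing the added point, and the extensions are smooth by the Myers--Steenrod theorem. In normal coordinates at that point, $\Gamma$ therefore acts by orthogonal transformations, and it acts freely away from the origin. This is condition (3) of Definition~\ref{defn:convergence}.

Finally, $X$ is a length space which is locally isometric to $(X\setminus\mS,g)$ outside the finite set $\mS$. Its distance is therefore the one induced by the orbifold metric $g$.
\end{proof}

\appendix
\section{The Lower Bound for the Scalar Curvature}

Lemma~\ref{lem:scalar} is due to Case~\cite{CaseSMMS}; see~\cite{CSW} for the corresponding computation on bases of Einstein warped products. It is enough to compute at a minimum of $R$.

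\begin{proof}[Proof of Lemma~\ref{lem:scalar}]
Differentiate~\eqref{eqn:scalar}, using $\psi'=2(1-a\psi)$. Then eliminate $\nabla^2h$ by~\eqref{eqn:system} and $|\nabla h|^2$ by~\eqref{eqn:scalar}. The result is
\[ \tfrac12\nabla R=E(\nabla h), \qquad\text{where } E=(1+a)\Ric+a(n-1-R)g . \]
The tensor $E$ satisfies
\[ \divg E=\tfrac{1-a}{2}\,dR, \qquad \tr E=\left(1-(n-1)a\right)(R+K) , \]
and $1-(n-1)a>0$ because $m>1$. At a minimum of $R$, both $\divg E$ and $E(\nabla h)$ vanish. Taking the divergence of $\frac12\nabla R=E(\nabla h)$ at that point, we find
\[ 0\leq\tfrac12\Delta R=\lp E,\nabla^2h\rp=\lp E,g-\Ric\rp=\frac{n-R}{n}\tr E-(1+a)|\Ric_0|^2 . \]
Hence $(n-R)(R+K)\geq0$ at that point, and so $\min R\geq-K$.
\end{proof}

\end{document}
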